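# Systematic Errors and Small Samples: How Often Is a Bayesian Limit Wrong?

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bayesian treatment of measurement uncertainty integrates over the unknown systematic effects. When the random errors are estimated from small samples, the resulting limits need not have their nominal error frequency. This paper bounds that frequency for **every** distribution of the systematic effects.

For any number of normal series with unknown variances and at least $\nu$ degrees of freedom each, a limit of tail probability $\alpha$ fails with probability at most $2\alpha$. If $\nu>4$, the bound improves to $\alpha\nu/(\nu-2)$. The factor 2 is optimal for $\nu\le2$, and the order $1/\nu$ of the relative excess is optimal. For a single series of $n$ observations the bound is $\alpha n/(n-1)$.

Among symmetric systematic errors, we characterize those for which there is never any excess. They include all log-concave ones, and hence all sums of independent rectangular, triangular and normal contributions. No linearization is used.

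> *"The applied statistician should be Bayesian in principle and calibrated to the real world in practice"* (D. B. Rubin [1])

## 1 Introduction

A measured value is affected by random fluctuations and by imperfectly known influence quantities. D'Agostini's primer [2] treats both in one model, by marginalizing the final distribution over the influence quantities. Its normal examples assume that the size of the fluctuations is known, and small samples are explicitly left aside.

For small samples the same recipe combines Student distributions with the distribution of the systematic effects. This is the procedure of Supplement 1 to the ISO *Guide* [3], whose long-run success rate has been debated in metrology [4, 5]. The difficulty is that the prior for the variances is improper, so it guarantees nothing at their actual values.

Even without systematic errors, this is the Behrens–Fisher problem. Robinson [6] found numerically that the interval is conservative, and Taraldsen [7] has recently proved it for any number of series. His theorem also accommodates a normal systematic error, but its hypothesis fails for a rectangular one. For some other distributions, as shown below, the conclusion itself is false.

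Let $\mathcal E$ be the actual error probability of a one-sided limit of nominal tail probability $\alpha$. We prove the following bounds, for all levels and all true variances.

| Systematic error | Data | Bound on $\mathcal E/\alpha$ |
|---|---|---|
| arbitrary | any number of series | $2$ |
| arbitrary | any number of series, $\nu>4$ | $\nu/(\nu-2)$ |
| arbitrary | one series of size $n$ | $n/(n-1)$ |
| symmetric, log-concave | any number of series, $\alpha<1/2$ | $1$ |

The material is arranged as follows:

- section 2 defines the model;
- section 3 derives an identity for error frequencies;
- section 4 treats arbitrary systematic errors and the worst case;
- section 5 gives the necessary and sufficient condition for symmetric errors;
- section 6 discusses the use of the results.

## 2 Small samples in the presence of systematic errors

### 2.1 Final distribution

Consider $m$ independent series of normal observations, with unknown means $\mu_i$, unknown variances and sizes $\nu_i+1\ge2$. Put $\nu=\min_i\nu_i$.

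The *raw value* is $\mu_R=\sum_ia_i\mu_i$, with fixed $a_i\ne0$, and its estimate is $x=\sum_ia_i\bar x_i$. Let $\sigma_i$ be the standard deviation of $a_i\bar x_i$ and $s_i$ its usual estimate. The ratios $W_i=s_i/\sigma_i$ are independent of each other and of $x$, and $\nu_iW_i^2\sim\chi^2_{\nu_i}$.

The quantity of interest is the *corrected value*
$$\mu=M(\mu_R,h).$$
The vector $h$ of influence quantities has any given probability distribution $f_\circ$. The measurable function $M$ is, for each $h$, an increasing bijection of the real line.

Take $h$ a priori independent of the other parameters, whose prior is $\prod_i d\mu_i\,d\sigma_i/\sigma_i$. The final distribution of $\mu$ is then that of
$$M\Big(x-\sum_is_iT_i,\;h\Big),\tag{1}$$
where the $T_i$ are independent Student variables with $\nu_i$ degrees of freedom. An additive correction gives the offset model of [2], now with unknown variances.

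The lower and upper limits are
$$\mu_-=\inf\{u:P(\mu\le u\mid\text{data})\ge\alpha\},\qquad \mu_+=\sup\{u:P(\mu\ge u\mid\text{data})\ge\alpha\}.$$

### 2.2 Error frequency

Fix the true $\mu$ and the $\sigma_i$. Draw $h$ from $f_\circ$, and generate data whose raw value is $B=M^{-1}(\mu,h)$. Then $x=B+\sigma Z$, where $\sigma^2=\sum_i\sigma_i^2$ and $Z$ is standard normal. The variables $B$, $Z$ and $W_i$ are independent.

For each fixed $s=(s_1,\dots,s_m)$, define $c=c(s)$ as the unique solution of
$$P\Big(B+\sum_is_iT_i>c\Big)=\alpha .\tag{2}$$
By (1), $\mu<\mu_-$ exactly when $x>c(s)$. The error probability of the lower limit is therefore
$$\mathcal E=P\big(B+\sigma Z>c(s)\big),\tag{3}$$
where $s$ is now random. The upper limit corresponds to replacing $B$ by $-B$.

Every nonlinearity and every correlation among the influence quantities has been absorbed in the distribution of $B$. A bound valid for all $B$ thus applies to all $M$, $f_\circ$ and $\mu$.

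### 2.3 Notation

Choose units in which $\sigma=1$, so that the weights $\omega_i=\sigma_i^2$ sum to one. Define
$$W=\prod_iW_i^{\omega_i},\qquad \Lambda=\Big(\sum_i\omega_iW_i^2\Big)^{1/2}.$$
Then $W\le\Lambda$ and $EW\le E\Lambda\le1$.

The variables $W_i'$ and $W'$ are independent copies of $W_i$ and $W$. We write $P'$ and $E'$ for probabilities and averages with the observed $W_i$ held fixed. Under $P'$, the sum $\sum_is_iT_i$ is distributed as $\rho Z$, where
$$\rho=\Big(\sum_i\omega_i\frac{W_i^2}{W_i'^2}\Big)^{1/2}\ \ge\ \frac{W}{W'} .\tag{4}$$
This use of the arithmetic–geometric mean inequality is the one made in [7].

The standard normal density and distribution function are $\varphi$ and $\Phi$. The constants $\kappa_j=\max_{z>0}z^j\varphi(z)=j^{j/2}\varphi(\sqrt j)$ satisfy
$$\kappa_1<0.242,\qquad\kappa_2<0.294,\qquad\kappa_3<0.463 .$$
For the digamma function we use the standard inequalities
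$$\psi(z)>\log(z-\tfrac12),\qquad\psi'(z)<\frac1{z-\frac12}\qquad(z>\tfrac12).\tag{5}$$

## 3 An identity for the error frequency

### 3.1 General form

Equation (2) averages over the unknown scale at a fixed observed scale. Equation (3) ties the two together. The following identity connects these operations.

Let $Y(r,w)\in[0,1]$ be measurable and continuously differentiable in $r>0$. Assume $|\partial_rY|\le\text{const}\cdot(1+w)$ for $r$ in each compact set, and
$$E\,Y(r,W)=\beta\quad\text{for every }r.$$
Then $E\,\partial_rY(r,W)=0$. Define
$$R(r)=E\big[\partial_rY(r,W);\,W>r\big].$$

For $0<r_1<r_2$,
$$Y(\min(W,r_2),W)-Y(\min(W,r_1),W)=\int_{r_1}^{r_2}\partial_rY(r,W)\,\mathbf 1_{\{W>r\}}\,dr .$$
The first term equals $Y(W,W)$ unless $W>r_2$. The second equals $Y(r_1,W)$ unless $W<r_1$. Taking averages gives
$$\boxed{\ \Big|E\,Y(W,W)-\beta-\int_{r_1}^{r_2}R(r)\,dr\Big|\le P\big(W\notin[r_1,r_2]\big).\ }\tag{6}$$
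Thus $E\,Y(W,W)-\beta$ is the improper integral of $R$ over $(0,\infty)$.

### 3.2 Covariance form

When proving upper bounds for arbitrary $B$, we may assume that $B$ has a positive continuous density $g$ with $(1+|b|)g(b)$ bounded. To see this, truncate $B$ to $[-k,k]$ and add an independent normal variable of standard deviation $1/k$. As $k\to\infty$, the solutions of (2) converge for every $s$, and the distribution functions of $B+Z$ converge uniformly. Hence (3) converges too. This assumption is in force here and in sections 4.1–4.3 and 4.5.

Let $T=Z/W$. It has density $t(y)=E[W\varphi(Wy)]$ and distribution function $F$. Let $D(r,y)$ be either
$$r|y|\qquad\text{or}\qquad r\,y_+-L(r)\,y_- ,$$
where $y_\pm=\max(\pm y,0)$ and $L$ is positive and continuously differentiable. For $0<\beta<1$ define $q$ and $Y$ by
$$P\big(B+D(r,T)>q(r)\big)=\beta,\qquad Y(r,w)=P\big(B+D(r,Z/w)>q(r)\big).\tag{7}$$

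Put $V=\partial_rD$. The product $g(q-D)V$ is bounded in $y$, locally uniformly in $(r,q)$. So $q$ is continuously differentiable by the implicit function theorem, and (6) applies.

At fixed $r$, introduce
$$\gamma(dy)=g\big(q-D(r,y)\big)\,t(y)\,dy,\qquad \theta(y)=P(W>r\mid T=y)=\frac{E[W\varphi(Wy);\,W>r]}{t(y)} .$$
Differentiating (7) gives $dq/dr=\int V\,d\gamma/\gamma(\mathbb R)$ and $R=\int(V-dq/dr)\,\theta\,d\gamma$. Equivalently,
$$R(r)=\frac1{\gamma(\mathbb R)}\iint_{y<z}\big[V(z)-V(y)\big]\big[\theta(z)-\theta(y)\big]\,\gamma(dy)\,\gamma(dz).\tag{8}$$

The function $\theta$ is even and nonincreasing in $|y|$. Indeed, for $|z|>|y|$ the likelihood ratio $\varphi(wz)/\varphi(wy)$ decreases in $w$.

## 4 Systematic errors of arbitrary distribution

### 4.1 The factor two

We may assume $\alpha<1/2$. By the symmetry of $Z$ and (4),
$$\alpha\ \ge\ \tfrac12P'(B+\rho|Z|>c)\ \ge\ \tfrac12P'\big(B+W|Z|/W'>c\big).$$
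Hence $c\ge q(W)$, with $D=r|y|$ and $\beta=2\alpha$ in (7).

Here $V(y)=|y|$, so the integrand of (8) is nowhere positive. Equation (6) yields
$$\mathcal E\le P\big(B+|Z|>q(W)\big)=E\,Y(W,W)\le2\alpha .\tag{9}$$

### 4.2 Errors with two scales

To do better we keep the negative errors, and give them a scale of their own.

**Lemma.** *Let $L$ be nondecreasing, with $L(r)\ge r$ and $E[(1+W)|\log L(W)|]<\infty$. Define $q$ by (7), with $D=r\,y_+-L(r)\,y_-$. Then*
$$P\big(B+Z>q(W)\big)\le\beta\left\{1+2\kappa_1E\log\frac{L(W)}W+2\kappa_3\frac{\operatorname{Cov}\big(W,\log[WL(W)]\big)}{EW}\right\}.\tag{10}$$

*Proof.* First let $L$ be continuously differentiable, with derivative $\dot L$. Then $V(y)=y_+-\dot L\,y_-$ is nondecreasing in $y$.

The integrand of (8) can therefore be positive only if $y=-u<0$ and $|z|<u$. In that case
$$V(z)-V(y)\le(1+\dot L)u,\qquad\theta(z)-\theta(y)\le\theta(0)-\theta(u).$$
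Writing $A(u)=t(u)[\theta(0)-\theta(u)]$, we obtain
$$R(r)\le(1+\dot L)\int_0^\infty uA(u)\,g(q+Lu)\,du .$$

The event $B>q$ contributes $L\int_0^\infty F(u)\,g(q+Lu)\,du$ to the first probability in (7). This quantity is therefore at most $\beta$. Also $(1+\dot L)/L\le1/r+\dot L/L$. Together these give
$$R(r)\le\beta\,\sup_{u>0}\frac{uA(u)}{F(u)}\cdot\frac d{dr}\log[rL(r)] .\tag{11}$$
The distribution of $B$ has disappeared, and the bound is proportional to $\beta$.

From the definition of $\theta$,
$$A(u)=\frac1{EW}E\Big[WW'\big(\varphi(Wu)-\varphi(W'u)\big);\,W\le r<W'\Big].\tag{12}$$
For $w<w'$,
$$\varphi(wu)-\varphi(w'u)=\int_w^{w'}au^2\varphi(au)\,da\le\min\Big\{\frac{\kappa_3}u\Big(\frac1w-\frac1{w'}\Big),\ \kappa_2\log\frac{w'}w\Big\}.\tag{13}$$
Using the first bound and $F(u)\ge1/2$, the supremum in (11) is at most the continuous function
$$J(r)=\frac{2\kappa_3}{EW}E\big[W'-W;\,W\le r<W'\big].$$
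With $\Psi(r)=\log[rL(r)]$, equation (6) now gives
$$E\,Y(W,W)\le\beta+\beta\int_{r_1}^{r_2}J\,d\Psi+P\big(W\notin[r_1,r_2]\big).\tag{14}$$

For general nondecreasing $L$, average $L(re^a)$ over $a$ with a smooth density supported in $[0,1/k]$. The averages are smooth, nondecreasing and at least $r$, and they converge to $L$ at its continuity points. At those points the corresponding $q(r)$ and $Y(r,r)$ also converge. Choose $r_1,r_2$ among them. Since $W$ has a density, bounded convergence on the left and weak convergence of $d\Psi$ on the right extend (14) to $L$.

Let $r_1\to0$ and $r_2\to\infty$. By Tonelli's theorem,
$$\int_0^\infty J\,d\Psi=\frac{2\kappa_3}{EW}E\big[(W'-W)(\Psi(W')-\Psi(W));\,W<W'\big]=2\kappa_3\frac{\operatorname{Cov}(W,\Psi(W))}{EW}.$$

It remains to compare $Y(r,r)$ with the normal error probability:
$$P(B+Z>q)-Y(r,r)=E\Big[\Phi(B-q)-\Phi\Big(\frac rL(B-q)\Big);\,B>q\Big]\le\kappa_1\log\frac Lr\;P(B>q).$$
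Since $D(r,T)>0$ with probability $1/2$, (7) implies $P(B>q)\le2\beta$. Averaging over $r=W$ proves (10). ∎

### 4.3 Combination of several series

Assume $\nu>4$, and put
$$\epsilon=\frac1{\nu-2}<\frac12,\qquad\beta=\alpha(1+0.652\,\epsilon).$$
The aim is $\mathcal E\le\alpha(1+2\epsilon)$, so we may assume $\beta<1$. Let $q(r,\ell)$ be the upper $\beta$-quantile of $B+rT_+-\ell T_-$.

**Step 1: $c\ge q(W,\Lambda)$.** Fix the data and condition on $B=b$. We compare two probabilities of exceeding $c-b$: that of $\rho Z$, and that of
$$N=\frac{WZ_+-\Lambda Z_-}{W'} .$$

If $b\le c$, the probability for $N$ is no larger, by (4).

If $b>c$, put $u=(b-c)/\Lambda$ and $\eta=\log(\rho/\Lambda)$. The probability for $N$ is $E'\Phi(uW')\le\Phi(u)$, by concavity and $EW\le1$. The probability for $\rho Z$ is $E'\Phi(ue^{-\eta})$.

Now $e^{2\eta}$ is a convex combination of the $W_i'^{-2}$, with weights fixed by the data. Hence $E'e^{2\eta}\le1+2\epsilon$ and $E'e^{-2\eta}\le1$. It follows that
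$$E'\eta\le\epsilon,\qquad E'\eta^2\le E'\sinh^2\eta\le\epsilon/2 .$$

The second derivative of $\Phi(ue^{-\eta})$ in $\eta$ is $z(1-z^2)\varphi(z)$, with $z=ue^{-\eta}$. Its minimum, at $z^2=2+\sqrt3$, exceeds $-1/3$. Taylor's formula gives
$$E'\Phi(ue^{-\eta})\ge\Phi(u)-\kappa_1\epsilon-\frac\epsilon{12}\ge\Phi(u)-0.326\,\epsilon .$$

Equation (2) implies $P'(B>c)\le2\alpha$. Averaging over $b$, we find $P'(B+N>c)\le\alpha+0.652\,\alpha\epsilon=\beta$, which proves Step 1.

**Step 2: dependence of $\Lambda$ on $W$.** We use Efron's theorem [8]. It states that if $X_1,\dots,X_m$ are independent with log-concave densities, and $G$ is bounded, measurable and nondecreasing in each argument, then $E[G(X)\mid\sum_iX_i=z]$ is nondecreasing in $z$.

The density of $\log W_i$ is proportional to $\exp(\nu_iz-\nu_ie^{2z}/2)$, which is log-concave. Take $X_i=\omega_i\log W_i$, so that $\sum_iX_i=\log W$. Since $\Lambda$ increases with each $X_i$, the conditional $u$-quantile $L_u(r)$ of $\Lambda$ given $W=r$ is nondecreasing in $r$. It also satisfies $L_u(r)\ge r$.

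If $U$ is uniform on $(0,1)$ and independent of $W$, then $(W,L_U(W))$ is distributed as $(W,\Lambda)$. Because $E[(1+W)|\log\Lambda|]$ is finite, the Lemma applies to $L_u$ for almost every $u$. Integrating (10) over $u$ and using Step 1,
$$\mathcal E\le\beta\left\{1+2\kappa_1E\log\frac\Lambda W+2\kappa_3\frac{\operatorname{Cov}(W,\log W)+\operatorname{Cov}(W,\log\Lambda)}{EW}\right\}.\tag{15}$$

**Step 3: the moments.** Jensen's inequality gives $E\log\Lambda\le0$. Then, by (5),
$$E\log\frac\Lambda W\le\frac12\sum_i\omega_i\Big[\log\frac{\nu_i}2-\psi\Big(\frac{\nu_i}2\Big)\Big]\le\frac1{2(\nu-1)} .$$

The ratio $\operatorname{Cov}(W,X)/EW$ is the change in the mean of $X$ when probabilities are reweighted by $W/EW$. After this reweighting the $\nu_iW_i^2$ are independent $\chi^2$ variables with $\nu_i+\omega_i$ degrees of freedom. Thus
$$\frac{\operatorname{Cov}(W,\log W)}{EW}=\frac12\sum_i\omega_i\Big[\psi\Big(\frac{\nu_i+\omega_i}2\Big)-\psi\Big(\frac{\nu_i}2\Big)\Big]\le\frac1{2(\nu-1)} .$$

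In distribution, the reweighting adds to $\Lambda^2$ an independent positive variable $S$ of mean $\sum_i\omega_i^2/\nu_i\le1/\nu$. By convexity $E\Lambda^{-2}\le\nu/(\nu-2)$. Hence
$$\frac{\operatorname{Cov}(W,\log\Lambda)}{EW}=\frac12E\log\Big(1+\frac S{\Lambda^2}\Big)\le\frac\epsilon2 .$$

Insert these three bounds in (15), and use $(1+\epsilon)/(\nu-1)=\epsilon$:
$$\frac{\mathcal E}\alpha\le(1+0.652\,\epsilon)\Big(1+\frac{0.705}{\nu-1}+0.463\,\epsilon\Big)\le1+1.82\,\epsilon+0.302\,\epsilon^2\le1+2\epsilon=\frac\nu{\nu-2}.\tag{16}$$

### 4.4 The worst case

Take $m$ series with $\nu$ degrees of freedom each, and $\omega_i=1/m$. By the law of large numbers, as $m\to\infty$,
$$\rho\to\lambda=\begin{cases}\sqrt{\nu/(\nu-2)},&\nu>2,\\ \infty,&\nu\le2,\end{cases}\qquad\text{in probability.}\tag{17}$$

Fix $\alpha\le1/2$, $z>0$ and a probability $P_0<\alpha/\Phi(z/\lambda)$. Let $B=0$ with probability $P_0$, and $B=-K_m$ otherwise. Choose $K_m\to\infty$ so fast that $K_m/\rho\to\infty$ in probability. Then
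$$P'(B+\rho Z>-z)\to P_0\,\Phi(z/\lambda)<\alpha\qquad\text{in probability},$$
so $P(c<-z)\to1$. Since $\mathcal E\ge P_0\,\Phi(z)\,P(c<-z)$, we obtain
$$\sup\frac{\mathcal E}\alpha\ge\sup_{z>0}\frac{\Phi(z)}{\Phi(z/\lambda)} .$$

For $\nu\le2$ the right side is 2. For $\nu>2$, take $z=1$ and use $1-1/\lambda\ge1/\nu$. The ratio is then at least $1+\varphi(1)/(\nu\Phi(1))>1+0.28/\nu$.

Together with (9) and (16), this proves the main result.

> **Theorem 1.** Let $C_\nu(\alpha)$ be the supremum of $\mathcal E/\alpha$ over all distributions of $B$, all numbers of series, all variances and all $\nu_i\ge\nu$. For $0<\alpha\le1/2$,
> $$C_\nu(\alpha)=2\qquad(\nu\le2),$$
> $$1+\frac{0.28}\nu\ \le\ C_\nu(\alpha)\ \le\ \min\Big\{2,\ \frac\nu{\nu-2}\Big\}\qquad(\nu>2).$$
> The upper bounds hold for every $0<\alpha<1$.

### 4.5 A single series

For $m=1$ we have exactly $c=q(W)$ and $\mathcal E=E\,Y(W,W)$, with $L(r)=r$ and $\beta=\alpha$.

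Let $\nu\ge2$. Then $EW^{-1}=\nu\,EW/(\nu-1)\le2$, so $u^2t(u)\le2\kappa_2$ and $1-F(u)\le2\kappa_2/u$. Consequently
$$\frac1{F(u)}\le1+2[1-F(u)]\le1+\frac{4\kappa_2}u .$$
Using both bounds of (13) in (12),
$$\frac{uA(u)}{F(u)}\le\frac1{EW}E\Big[\kappa_3(W'-W)+4\kappa_2^2\,WW'\log\frac{W'}W;\ W\le r<W'\Big].$$

According to (6) and (11), this is to be integrated against $2\,dr/r$. The second term produces the variance of $\log W$ under the reweighting by $W/EW$, which is $\frac14\psi'(\frac{\nu+1}2)$. Therefore, by (5),
$$\begin{aligned}\frac{\mathcal E}\alpha-1&\le\kappa_3\Big[\psi\Big(\frac{\nu+1}2\Big)-\psi\Big(\frac\nu2\Big)\Big]+2\kappa_2^2\,(EW)\,\psi'\Big(\frac{\nu+1}2\Big)\\ &\le\kappa_3\log\frac\nu{\nu-1}+\frac{4\kappa_2^2}\nu\ \le\ \frac{2\kappa_3\log2+4\kappa_2^2}\nu\ <\ \frac1\nu .\end{aligned}$$
The case $\nu=1$ is covered by (9).

> **Theorem 2.** For one series of $n\ge2$ observations, any distribution of $B$, any variance and any $0<\alpha<1$,
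> $$\mathcal E\le\frac n{n-1}\,\alpha .$$

## 5 Symmetric systematic errors

### 5.1 Two conditions

Let $B$ be symmetric about its centre, which we take to be zero, and let $\alpha<1/2$. No density is assumed. Define the smooth functions
$$H(c,\tau)=P(B+e^\tau Z>c),\qquad p=-\partial_cH>0,\qquad v=\frac{\partial_\tau H}p=E\big[e^\tau Z\mid B+e^\tau Z=c\big].$$
Thus $v$ is the part of a total error $c$ that one expects to be random. Consider:

- **(A)** for every $c>0$, $v(c,\tau)$ is nondecreasing in $\tau$;
- **(B)** for every $c>0$ and every $\tau$, $v(c,\tau)\ge0$.

Neither condition depends on the units of $B$.

### 5.2 Sufficiency

Define $q(r)>0$ by $E\,H(q(r),\log(r/W))=\alpha$, and set $Y(r,w)=H(q(r),\log(r/w))$. The bounds $|\partial_\tau H|\le\kappa_1$ and $p\le\varphi(0)e^{-\tau}$ justify differentiation and the use of (6). We have
$$\partial_rY=p\cdot\Big(\frac vr-\frac{dq}{dr}\Big),$$
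with $p$ and $v$ evaluated at $(q(r),\log(r/w))$.

Under (A) the bracket is nonincreasing in $w$. So $\partial_rY$ changes sign at most once, from positive to negative. Its mean is zero, and hence $R(r)\le0$. By (6), $E\,H(q(W),0)\le\alpha$.

For one series $c=q(W)$, so $\mathcal E\le\alpha$. For several series $c>0$, and (B) with (4) gives
$$\alpha=E'H(c,\log\rho)\ge E'H\big(c,\log(W/W')\big).$$
Thus $c\ge q(W)$, and again $\mathcal E\le\alpha$.

### 5.3 Necessity

**Condition (A).** If it fails, choose units so that $v_\tau(c_0,0)<0$ for some $c_0>0$, where subscripts denote partial derivatives. Take $\alpha=H(c_0,0)$ and a single series, and let $\nu\to\infty$. The variable $\zeta=\log W$ satisfies
$$E\zeta=O(\nu^{-1}),\qquad E\zeta^2=\frac1{2\nu}+O(\nu^{-2}),\qquad E\zeta^4=O(\nu^{-2}).$$

Each $\tau$-derivative of $H$ is bounded. So, uniformly in $c$ and $\tau$,
$$E\,H(c,\tau-\zeta)=H(c,\tau)+\Delta(c,\tau)+O(\nu^{-3/2}),\qquad\Delta=-H_\tau E\zeta+\frac{H_{\tau\tau}}{4\nu}.$$
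Let $Q(\tau)$ solve $H(Q(\tau),\tau)=\alpha$. Uniformly for $|\zeta|\le1$, the solution of (2) is
$$c=Q(\zeta)+(\Delta/p)\big(Q(\zeta),\zeta\big)+O(\nu^{-3/2}).$$
The event $|\zeta|>1$ has probability $O(\nu^{-2})$. With $y(\tau)=H(Q(\tau),0)$, it follows that
$$\mathcal E=E\,y(\zeta)-\Delta(c_0,0)+O(\nu^{-3/2}).$$

From $dQ/d\tau=v$, $H_\tau=pv$ and $p_\tau=-(pv)_c$, we find at $(c_0,0)$
$$\frac{dy}{d\tau}=-H_\tau,\qquad\frac{d^2y}{d\tau^2}=-p_cv^2-pvv_c-pv_\tau=H_{\tau\tau}-2pv_\tau .$$
Expanding $E\,y(\zeta)$ therefore gives
$$\mathcal E=\alpha-\frac{(p\,v_\tau)(c_0,0)}{2\nu}+O(\nu^{-3/2}),\tag{18}$$
which exceeds $\alpha$ for large $\nu$.

**Condition (B).** If it fails, choose units so that $v(c_0,0)<0$ for some $c_0>0$. Fix $\nu$ so large that $H(c_0,\log\lambda)<H(c_0,0)$, with $\lambda$ as in (17). Take $\alpha=H(c_0,\log\lambda)$ and $m$ equal series. By (17), $c\to c_0$ in probability as $m\to\infty$. Hence $\mathcal E\to H(c_0,0)>\alpha$.

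### 5.4 Log-concave distributions

For a symmetric log-concave density $g$, both conditions follow from an argument of Vaeth [9], recalled here. Pairing the random errors $u$ and $-u$ shows that $v(c,\tau)$ is the mean of
$$u\,\frac{g(c-u)-g(c+u)}{g(c-u)+g(c+u)}$$
under the density on $u>0$ proportional to $\varphi(ue^{-\tau})[g(c-u)+g(c+u)]$.

For $c>0$ the ratio $g(u+c)/g(u-c)$ is at most one and is nonincreasing in $u$ wherever it is defined. The displayed function is therefore nonnegative and nondecreasing. The weighting density increases with $\tau$ in the likelihood-ratio order. This gives (A) and (B), and completes the proof of the following result.

> **Theorem 3.** Let $B$ be symmetric.
>
> 1. For one series, $\mathcal E\le\alpha$ holds for all $\alpha<1/2$, all sample sizes and all variances if and only if (A) holds.
> 2. The same holds for every number of series if and only if (A) and (B) hold.
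> 3. Every symmetric log-concave distribution satisfies both conditions.

## 6 Use of the results

### 6.1 Examples

**Example 1: the usual type B components.** Symmetry and log-concavity are preserved by convolution. For any sum of independent rectangular, normal and symmetric triangular or trapezoidal offsets, central credible intervals therefore have at least their nominal coverage.

**Example 2: offset and normalization.** Suppose $\mu_R=f\mu+z$, where $f>0$ and $(f,z)$ has a centrally symmetric log-concave distribution. Then $B=f\mu+z$ is symmetric and log-concave for every $\mu$. Theorem 3 applies even if $f$ and $z$ are correlated.

**Example 3: a sinusoidal disturbance.** Take the arcsine density $g(b)=1/(\pi\sqrt{1-b^2})$. For $0<c<1$ and $\tau\to-\infty$,
$$v=-e^{2\tau}\frac{p_c}p\sim-e^{2\tau}\frac c{1-c^2}.$$
This is negative and tends to zero, so both conditions fail. By (18), the error frequency can exceed $\alpha$ by an amount of order $1/n$. The order of the excess in Theorem 2 is thus optimal too.

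**Example 4: no assumption on the shape.** Adding the bounds for the two tails gives the guaranteed coverage of a central 95% interval, rounded down:

| Smallest sample size | One series | Any number of series |
|---|---|---|
| 2 | 90.0% | 90.0% |
| 3 | 92.5% | 90.0% |
| 6 | 94.0% | 91.6% |
| 11 | 94.5% | 93.7% |
| 31 | 94.8% | 94.6% |

### 6.2 Further consequences

- To guarantee an error frequency of at most $\alpha$, divide the nominal tail probability by the appropriate bound. No such fixed factor exists if $s$ is simply substituted for $\sigma$ in the known-variance formulae. Even for constant $B$, the ratio of the Student tail to the normal tail diverges as $\alpha\to0$.
- Restricting the prior to a physical region $\mu\ge0$ can only raise $\mu_+$. All the bounds on $\mathcal E$ remain valid for these upper limits.
- The proof of Theorem 1 does not require integer $\nu_i$. It thus covers the marginalized version of Cowan's gamma variance model [10]. There a normal systematic error with "error on the error" $\delta$ counts as a series with $\nu_i=1/(2\delta^2)$.

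### 6.3 Caution

The frequencies refer to repetitions in which the systematic effects follow $f_\circ$. For an offset, one may equivalently keep the true offset fixed and repeat a calibration whose error has the stated distribution. The bounds give no protection against a wrong $f_\circ$, and they do not hold conditionally on a particular calibration error. The coefficients $a_i$ must not depend on the data.

## 7 Conclusions

Marginalization over systematic effects has a finite-sample frequency guarantee when the variances are unknown:

- the error frequency never exceeds twice its nominal value, and no smaller universal factor is possible;
- the worst relative excess has exact order $1/\nu$, uniformly in the level, the variances, the number of series and the systematic distribution;
- for symmetric systematic errors, the absence of any excess is equivalent to conditions (A) and (B).

The exact value of $C_\nu(\alpha)$ for $\nu>2$ is not determined here.

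## Bibliographic note

The measurement model is that of [2, 3]. Wang and Iyer [11] construct related generalized confidence intervals. Coverage with marginalized systematic effects has been studied numerically for counting experiments in [12].

The closest theorem known to us is Taraldsen's [7], which gives $\mathcal E\le\alpha$ for constant or normal $B$. Its concentration condition, applied to the pair $(B,Z)$ with $B$ symmetric, requires $H(c,\tau)\ge H(ce^{-\omega\tau},0)$ for some $\omega$, all $c>0$ and all $\tau$. Differentiation at $\tau=0$ gives $-p_c/p=\omega c$, which forces $B$ to be normal or constant. The non-normal cases treated here thus lie outside that condition.

The geometric-mean comparison (4) is from [7], the conditional monotonicity in section 4.3 is from [8], and the argument of section 5.4 is from [9]. A factor two also occurs in Meng's bound for posterior predictive $p$-values [13]. That bound averages over a proper prior, whereas Theorem 1 holds at every fixed value of the variances.
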